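# Sharp elementwise error bounds for trend filtering of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Chatterjee proved an elementwise error bound for the fused lasso with a general convex loss, and raised the corresponding problem for higher-order trend filtering. We prove such a bound for every order $r$. It covers arbitrary signals, boundary points, and convex losses including the squared and quantile losses, and it has no logarithmic factors. For $r=1$ we also improve their theorem under its original hypotheses. The error inflation near a knot persists for $r=2$ but disappears for $r\ge3$. Consequently, for splines with $K$ equal pieces, the worst-case risk of optimally tuned trend filtering has exact order $(K/n)\log(n/K)$ for $r\le2$ and $K/n$ for $r\ge3$.

## 1. Introduction

We observe $y_j=\theta^*_j+\epsilon_j$ for $j\in[n]=\{1,\dots,n\}$. Let $(D\theta)_j=\theta_{j+1}-\theta_j$. Fix a convex $\rho:\mathbb R\to\mathbb R$, an integer $1\le r<n$, and $\lambda>0$. The trend filtering estimator is any measurable minimizer

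$$\hat\theta\in\arg\min_{\theta\in\mathbb R^n}\ \sum_{j=1}^n\rho(y_j-\theta_j)+\lambda\|D^r\theta\|_1 .$$

The case $r=1$ is the fused lasso. Intervals of indices consist of integers. We call $[j,j+r]$ the *stencil* of $(D^r\theta)_j$, and call $j$ a *knot* of $\theta$ if $(D^r\theta)_j\ne0$.

Fix a selection $\psi$ of the subdifferential $\partial\rho$, and define the nondecreasing function $L(t)=-\mathbb E\,\psi(\epsilon_1-t)$. The noise assumption of [1] is:

**(A)** The $\epsilon_j$ are i.i.d., and $\psi(\epsilon_1-t)$ is sub-Gaussian with parameter $\sigma$ for every $t$.

### Previous results

*Elementwise bounds.* Let $r=1$, and let $i$ lie in a constant piece of $\theta^*$ of length $m$, at distance $d$ from the nearest change point. Zhang and Chatterjee [1] proved that, with probability $1-O(e^{-z})$,

$$|L(\hat\theta_i-\theta_i^*)|\lesssim \sigma\sqrt{\frac{\log\log d+z}{d}}+\frac{\sigma^2(\log\log m+z)}{\lambda}+\frac\lambda m. \tag{1}$$

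Chatterjee [2] found an exact min–max formula for $r=1$ and squared loss, and deduced near-optimal pointwise bounds for arbitrary signals. Ghoshal and Chatterjee [3] did the same for the quantile loss. The formula was extended to graphs and general convex losses in [4], and Zhang [5] proved elementwise bounds on two-dimensional grids.

These results all concern first differences. For $r\ge2$, [2] gives pointwise bounds for a different estimator, and remarks that local analyses of classical trend filtering "seem difficult, due to the lack of a pointwise representation". I know of no earlier analogue of (1) for $r\ge2$.

*Global bounds.* Consider squared loss and a discrete spline with $K$ pieces of comparable lengths. For $r=1$, Guntuboyina, Lieu, Chatterjee and Sen [6] proved the rate $(K/n)\log(en/K)$ and showed that the logarithm is needed. For $r\ge2$ they obtained this rate for an ideally constrained estimator, but their bound for the penalized estimator grows like $K^{2r}$. Ortelli and van de Geer [7] improved the penalized bound to $(K/n)\log(n/K)\log n$ for $r\le4$, and sketched an approach for larger $r$.

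### What is new

1. Theorem 1 extends (1) to every order and to arbitrary signals, without logarithmic factors.
2. Theorem 2 removes both iterated logarithms from (1) under (A) alone, with smaller explicit constants.
3. Theorem 4 gives matching lower bounds. For equispaced knots it determines the worst-case risk, up to constants, for all $r$ and all $\lambda\ge\sigma$. The resulting rate improves on [7] by one logarithm for $r=2$ and by two for $r=3,4$.

## 2. Results

The main theorem uses a curvature condition.

**(B)** There are $\kappa\ge1$ and $R\in(0,\infty]$ with $\min(|t|,R)\le \operatorname{sign}(t)L(t)\le\kappa|t|$ for all $t$.

For $\rho(x)=x^2/2$ and centered sub-Gaussian noise, (A) and (B) hold with $\kappa=1$ and $R=\infty$. For the quantile loss, suppose the noise has target quantile $0$ and a bounded density that is at least $f_0>0$ on $[-R,R]$. Then (A) and (B) hold after dividing $\rho$ and $\lambda$ by $f_0$.

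Throughout, $C$ and $c$ denote positive constants depending only on $r$ and $\kappa$. Put

$$\nu(z)=\big(\sigma^{2r}z^r/\lambda\big)^{1/(2r-1)} .$$

Fix $i\in[n]$ and an integer $1\le H\le n$, and let $W=[i-H,i+H]\cap[n]$. Call $p\in\mathbb R^W$ *admissible* in either of the following cases:

- $p$ has no knot, so it is a polynomial of degree less than $r$. Put $d=\infty$.
- $p$ has exactly one knot $x$, and $H\le x\le n-r+1-H$. Put $d=1+|i-x|$.

**Theorem 1.** *Assume (A) and (B). Let $\theta^*$ be arbitrary, let $p$ be admissible, let $z\ge1$, and put*

$$\omega=\max_W|\theta^*-p|+\frac{\lambda}{H^r}+\nu(z)+\mathbf 1_{\{r\le2\}}\,\sigma\sqrt{\frac zd}.$$

*If $R=\infty$, in particular for squared loss, then*

$$\mathbb P\big(|\hat\theta_i-\theta_i^*|>C\omega\big)\le Ce^{-z}.$$

*If $R<\infty$ and $\omega\le cR$, the same inequality holds after adding to its right side*

$$\mathbb P\Big(\max_W|\hat\theta-\theta^*|>\omega H^{-r}\exp\big(c(R/\omega)^{1/r}\big)\Big). \tag{2}$$

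The remainder (2) is usually negligible. For the quantile loss, comparing the objective with its value at $\theta=0$ shows that $\|\hat\theta-\theta^*\|_\infty=O(\|\theta^*\|_1+\|\epsilon\|_1)$. Suppose that $\theta^*$ is polynomially bounded in $n$, that $\omega$ is polynomially small, and that the noise has a finite moment of some positive order (Cauchy noise qualifies). Then Markov's inequality makes (2) smaller than every power of $1/n$.

For $r=1$, neither (B) nor a remainder is needed.

**Theorem 2.** *Let $r=1$ and assume (A). Let $i\in J=[a,b]\subseteq[n]$, $m=|J|$, $d_J=\min(i-a+1,b-i+1)$, and $z>0$. Put*

$$\omega_1=\max\Big\{\sigma\sqrt{\frac{2z}{d_J}},\ \frac{\sigma^2z}{2\lambda},\ \frac{2\lambda}{m}+\sigma\sqrt{\frac{2z}{m}}\Big\}.$$

*If $L(t)\ge\omega_1$, then $\mathbb P(\hat\theta_i>\max_J\theta^*+t)\le5e^{-z}$. If $L(t)\le-\omega_1$, then $\mathbb P(\hat\theta_i<\min_J\theta^*+t)\le5e^{-z}$.*

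Take $J$ to be a constant piece and $z=2\log(1/\delta)$. Then $\omega_1$ is smaller than the bound $B_{i,\delta}$ of [1], and the failure probability is $5\delta^2$ in place of about $51\delta^2$.

**Corollary 3.** *Consider squared loss and i.i.d. centered $\sigma$-sub-Gaussian noise.*

*(a) Let $\theta^*$ have knots $x_1<\dots<x_{K-1}$. Put $x_0=0$ and $x_K=n-r+1$, and suppose all gaps $x_k-x_{k-1}$ are at least $2$. For $x_{k-1}<i\le x_k$ (take $k=K$ if $i>x_K$), let $\ell_i$ be the smallest of the $k$th gap and its neighbors. Let $d_i$ be one plus the distance from $i$ to the nearest knot. For $z\ge1$, with probability at least $1-Ce^{-z}$,*

$$|\hat\theta_i-\theta^*_i|\le C\Big(\mathbf 1_{\{r\le2\}}\,\sigma\sqrt{z/d_i}+\nu(z)+\lambda/\ell_i^r\Big).$$

*(b) Let $\theta_j^*=f(j/n)$, where $f$ is $\alpha$-Hölder on $[0,1]$ and $0<\alpha\le r$. For suitable $\lambda$, the error at each $i$ is $O_{\mathbb P}(n^{-\alpha/(2\alpha+1)})$. For another choice of $\lambda$,*

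$$\|\hat\theta-\theta^*\|_\infty=O_{\mathbb P}\big((\log n/n)^{\alpha/(2\alpha+1)}\big).$$

The rates in (b) are the classical pointwise and uniform minimax rates.

**Theorem 4.** *Consider squared loss and i.i.d. $N(0,\sigma^2)$ noise.*

*(a) Suppose $\theta^*|_W$ has no knot, $z\ge1$, $\lambda\ge\sigma\sqrt z$, and $\lambda/H^r\le\nu(z)$. Then $\mathbb P(\hat\theta_i-\theta_i^*\ge\nu(z))\ge e^{-Cz}$.*

*(b) Let $K\ge2$, $\ell\ge8r$, and $n=K\ell+r-1$. Let $\Theta$ be the space of vectors whose knots lie in $\{\ell,2\ell,\dots,(K-1)\ell\}$. For every $\lambda\ge\sigma$,*

$$\sup_{\theta^*\in\Theta}\frac1n\mathbb E\|\hat\theta-\theta^*\|_2^2\asymp\frac{\lambda^2}{\ell^{2r}}+\nu(1)^2+\mathbf 1_{\{r\le2\}}\frac{\sigma^2\log\ell}{\ell},$$

*with constants depending only on $r$. The upper bound holds for every $n$ and every signal whose gaps are all at least $\ell$.*

With $\lambda=\sigma\ell^{r-1/2}$, the first two terms both equal $\sigma^2/\ell$. So for $r\ge3$ the risk is $O(\sigma^2K/n)$, the same order as for least squares with known knots.

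## 3. Preliminaries

**Optimality conditions.** There are $s_j\in\partial\rho(y_j-\hat\theta_j)$ and $u\in[-1,1]^{n-r}$ such that

$$s=\lambda(D^r)^{\mathsf T}u,\qquad u_j=\operatorname{sign}(D^r\hat\theta)_j\ \text{ whenever }(D^r\hat\theta)_j\ne0. \tag{3}$$

We extend $u$ by zero to $\mathbb Z$. Since $\partial\rho$ is monotone, for any real $a$,

$$\hat\theta_j>a\ \Rightarrow\ s_j\le\psi(y_j-a),\qquad \hat\theta_j<a\ \Rightarrow\ s_j\ge\psi(y_j-a). \tag{4}$$

**Maximal inequalities.** Let $\xi_1,\xi_2,\dots$ be independent, centered and $\sigma$-sub-Gaussian. Ville's inequality for the exponential supermartingale (see [8]) gives, for $\alpha,\beta>0$,

$$\mathbb P\big(\exists k:\ \xi_1+\dots+\xi_k\ge\alpha k+\beta\big)\le e^{-2\alpha\beta/\sigma^2}. \tag{5}$$

Taking $\alpha=t/(4N)$ and $\beta=t/4$ gives

$$\mathbb P\Big(\max_{\text{intervals }I\subseteq[N]}\Big|\sum_{j\in I}\xi_j\Big|>t\Big)\le2e^{-t^2/(8\sigma^2N)}. \tag{6}$$

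**A crude bound.** By (3), $|s_j|\le2^r\lambda$. Together with (4), (A) and (B), this gives

$$\mathbb P\big(|\hat\theta_j-\theta_j^*|>2^r\lambda+t\big)\le2e^{-t^2/(2\sigma^2)}\qquad\text{if }t>0,\ \ 2^r\lambda+t\le R. \tag{7}$$

**Lemma 5 (weighted interpolation).** *If $g\in\mathbb R^m$, $m\ge2r$ and $0\le k\le r$, then*

$$\|D^kg\|_1\le C_r\Big(m^{-k}\|g\|_1+\sum_j j^{r-k}|(D^rg)_j|\Big).$$

*Proof.* Write $g=P+f$, where $P$ is the polynomial of degree less than $r$ that agrees with $g$ at the last $r$ points. For $l<r$, the last entry of $D^lf$ vanishes, so $(D^lf)_j=-\sum_{j'\ge j}(D^{l+1}f)_{j'}$. Hence, for $a\ge0$,

$$\sum_j j^a|(D^lf)_j|\le\sum_j j^{a+1}|(D^{l+1}f)_j|.$$

Let $Z=\sum_j j^{r-k}|(D^rg)_j|$. Iteration gives $\|D^kf\|_1\le Z$ and $\|f\|_1\le m^kZ$.

At least $m/2$ indices satisfy $|P(j)|\le2\|P\|_1/m$. Choose $r$ of them with mutual distances at least $m/(4r)$. Lagrange interpolation at these points gives $|P^{(k)}|\le C_rm^{-k-1}\|P\|_1$ on the real interval $[1,m]$. Therefore $\|D^kP\|_1\le C_rm^{-k}\|P\|_1\le C_r(m^{-k}\|g\|_1+Z)$. ∎

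## 4. Proof of Theorem 2

We use the level-set argument of [1], with (5) in place of the law of the iterated logarithm. By symmetry it suffices to prove the first assertion.

Suppose $\hat\theta_i>\max_J\theta^*+t$. Let $[k,l]$ be the maximal subinterval of $J$ containing $i$ on which $\hat\theta$ exceeds this level. The variables $X_j=\psi(\epsilon_j-t)$ have mean at most $-\omega_1$. By (3) and (4),

$$\sum_{j=k}^lX_j\ge\sum_{j=k}^ls_j=\lambda(u_{k-1}-u_l).$$

Here $u_{k-1}=1$ if $k>a$, and $u_l=-1$ if $l<b$. There are four cases.

- If $k>a$ and $l<b$, the sum is at least $2\lambda$. So a partial sum running right from $i$, or left from $i-1$, reaches $\lambda$. By (5), this has probability at most $2e^{-2\omega_1\lambda/\sigma^2}\le2e^{-z}$.
- If $k=a$ and $l<b$, a sum of $N\ge d_J$ terms starting at $a$ is nonnegative. Its centered version is at least $\omega_1N/2+\omega_1d_J/2$. By (5), this has probability at most $e^{-\omega_1^2d_J/(2\sigma^2)}\le e^{-z}$.
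- The case $k>a$, $l=b$ is symmetric.
- If $[k,l]=J$, the centered sum is at least $m\omega_1-2\lambda\ge\sigma\sqrt{2zm}$. This has probability at most $e^{-z}$.

Adding these bounds proves the theorem. ∎

For $\psi=\rho'_+$, the first implication in (4) also holds when $\hat\theta_j=a$, so the first event in Theorem 2 may be taken with "$\ge$". By monotonicity of $L$, on a constant piece we get $\mathbb P(L(\hat\theta_i-\theta_i^*)\ge\omega_1)\le5e^{-z}$. This is the form stated in [1]. The other tail follows in the same way with $\psi=\rho'_-$.

## 5. A local energy estimate

For general $r$ we test (3) against a cut-off copy of the error. This adapts Caccioppoli's inequality and Widman's hole-filling method [9] from elliptic regularity theory. A knot is handled by an interpolating vector, an idea from [7] and [10].

Given a deterministic comparison vector $p$, write

$$g=\hat\theta-p,\qquad \xi_j(t)=\psi(y_j-p_j-t)+L(p_j-\theta_j^*+t).$$

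For fixed $t$, the $\xi_j(t)$ are independent, centered and $\sigma$-sub-Gaussian.

**Proposition 6.** *Assume (A) and (B). There are an integer $C_0$ and a constant $c_0>0$, depending only on $r$ and $\kappa$, with the following property. Let $x\in[n]$, let $h$ be an integer with $8r\le h\le n$, and let $z\ge1$. Put $\mu=\lambda/h^r$ and $V=[x-C_0h,x+C_0h]\cap[n]$. Let $p\in\mathbb R^V$, and suppose*

$$\max_V|p-\theta^*|\le\mu,\qquad C_0\sigma\sqrt{z/h}\le\mu\le R/C_0 .$$

*Suppose also that either*

*(i) $p$ has no knot, or*

*(ii) $r\ge3$, the only knot of $p$ is $x$, and $[x-h,x+h]\subseteq[n]$.*

*Then, with probability at least $1-Ce^{-z}$,*

$$\max_{j\in[n],\,|j-x|\le h}|g_j|\le C\mu+Ch^re^{-c_0(R/\mu)^{1/r}}\max_V|g|.$$

*The last term is zero if $R=\infty$.*

*Proof.* We use constants $\tau>0$ and $\gamma>1$ that depend only on $r$ and are fixed in Step 6. The constant $C_0$ is chosen last.

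**Step 1: the interpolating vector.** In case (i), put $q=0$. In case (ii), put

$$q_j=\operatorname{sign}\big((D^rp)_x\big)\big(1-4(j-x)^2/h^2\big)_+^{r+1}.$$

This is a rescaled $C^r$ bump supported in $[1,n-r]$. Hence $\lambda\|(D^r)^{\mathsf T}q\|_\infty\le C_q\mu$, where $C_q$ depends only on $r$. Put $w_j=1-|q_j|$. For every stencil in $V$,

$$(u_j-q_j)(D^rg)_j\ge w_j|(D^rg)_j|. \tag{8}$$

Away from the knot, this follows from (3), since $D^rg=D^r\hat\theta$ there. At the knot, $w_x=0$ and (8) is the monotonicity of $\partial|\cdot|$.

**Step 2: blocks.** Put $A=\kappa+C_q+2$ and

$$h_*=\max\{8r,\lceil(A\lambda/R)^{1/r}\rceil\},\qquad M=\lceil h/h_*\rceil .$$

For $0\le m\le M$, put

$$h_m=\max\{h_*,\lceil h\gamma^{-m}\rceil\},\qquad \mu_m=\lambda/h_m^r.$$

If $C_0\ge A$, then $h_*\le h=h_0$. Also $M+1\le3h/h_*$ and $h_m\le\max(h_*,2h\gamma^{-m})$. Therefore

$$\mu\le\mu_m\le R/A,\qquad \sum_{m=0}^Mh_m\le Ch,\qquad c(m+1)\le h/h_m\le\gamma^m. \tag{9}$$

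Let $b_{-1}^+=x$. Put $b_m^+=b_{m-1}^++h_m$ if $b_{m-1}^++2h_m\le n$, and $b_m^+=n$ otherwise. Define $b_m^-$ symmetrically to the left of $x$, and let $I_m=[b_m^-,b_m^+]$. For large $C_0$, (9) gives $I_M\subseteq V$.

The block of level $0$ is $I_0$. It contains $[x-h,x+h]\cap[n]$ and lies in $[x-2h,x+2h]$. The blocks of level $m\ge1$ are the at most two components of $I_m\setminus I_{m-1}$. Since $h_m$ is nonincreasing, each block of level $m$ has between $h_m$ and $5h_m$ points.

**Step 3: energies.** Write $\|D^kg\|_B=\|D^k(g|_B)\|_1$. For a block $B$ of level $m$, define

$$\mathcal E(B)=\mu_m\|g\|_B+\lambda\sum_{[j,j+r]\subseteq B}w_j|(D^rg)_j| .$$

Let $S_m$ be the sum of $\mathcal E(B)$ over the blocks of level at most $m$.

We have $w=1$ on every block except $I_0$ in case (ii). On these blocks Lemma 5 gives

$$\lambda h_m^{k-r}\|D^kg\|_B\le C_r\,\mathcal E(B)\qquad(0\le k\le r). \tag{10}$$

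We claim that on every block,

$$\mu_mh_m\big(\max_B|g|+\|Dg\|_B\big)\le C_r\,\mathcal E(B). \tag{11}$$

Since $\max_B|g|\le|B|^{-1}\|g\|_B+\|Dg\|_B$, this follows from (10) except for $I_0$ in case (ii).

In that case, apply Lemma 5 with $k=1$ to $[x+1,b_0^+]$ and, after reflection, to $[b_0^-,x+r-1]$. Every pair of adjacent points of $I_0$ lies in one of these intervals. Thus

$$\|Dg\|_{I_0}\le C_r\Big(h^{-1}\|g\|_{I_0}+\sum_{[j,j+r]\subseteq I_0}|j-x|^{r-1}|(D^rg)_j|\Big).$$

On $I_0$ we have $|j-x|\le2h$ and $w_j\ge(j-x)^2/(2h)^2$. Because $r-1\ge2$, it follows that $|j-x|^{r-1}\le(2h)^{r-1}w_j$, which proves (11). This is the only place where $r\ge3$ is used.

**Step 4: the noise event.** Put $T_m=A\mu_m$. We require that

$$\Big|\sum_{j\in I}\xi_j(t)\Big|\le\tau\mu_mh_m \tag{12}$$

for every $m\le M$, every subinterval $I$ of a block of level $m$, and each $t\in\{0,T_m,-T_m\}$. By (9),

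$$\mu_m^2h_m=\mu^2h\,(h/h_m)^{2r-1}\ge c\,C_0^2\sigma^2z(m+1).$$

So for large $C_0$, (6) shows that (12) fails with probability at most $12\sum_{m\ge0}e^{-z(m+1)}\le Ce^{-z}$. Assume (12) from now on.

**Step 5: the loss term.** On a block $B$ of level $k$, write $T=T_k$ and split $g=g^0+g^++g^-$, where

$$g^+=\max(g-T,0),\qquad g^-=\min(g+T,0).$$

Thus $g^0$ is $g$ clipped to $[-T,T]$. By (4),

$$s_jg^0_j\le\psi(y_j-p_j)g_j^0,\qquad s_jg_j^\pm\le\psi(y_j-p_j\mp T)g_j^\pm .$$

By (B) and (9),

$$|L(p_j-\theta_j^*)|\le\kappa\mu_k,\qquad \pm L(p_j-\theta_j^*\pm T)\ge(A-1)\mu_k .$$

Put $\tilde s=s-\lambda(D^r)^{\mathsf T}q$ and $N_j=\xi_j(0)g_j^0+\xi_j(T)g_j^++\xi_j(-T)g_j^-$. Then

$$\begin{aligned}-\tilde s_jg_j&\ge(A-1)\mu_k(|g_j|-T)-(\kappa+C_q)\mu_k|g_j|-N_j\\&\ge\mu_k|g_j|-A^2\mu_k^2-N_j .\end{aligned} \tag{13}$$

Each of $g^0,g^+,g^-$ is a $1$-Lipschitz function of $g$ that vanishes at $0$. So for any monotone $\eta:B\to[0,1]$, summation by parts, (12) and (11) give

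$$\Big|\sum_{j\in B}\eta_jN_j\Big|\le6\tau\mu_kh_k\big(\max_B|g|+\|Dg\|_B\big)\le C_r\tau\,\mathcal E(B). \tag{14}$$

**Step 6: hole filling.** Fix $m<M$. Let $\eta=1$ on $I_m$ and $\eta=0$ outside $I_{m+1}$. On each block of level $m+1$, let $\eta$ be a rescaled copy of a fixed smooth monotone function that equals $1$ on the inner quarter and $0$ on the outer quarter. On such a block, $|D^k\eta|\le C_rh_{m+1}^{-k}$ for $k\le r$. By (3),

$$\lambda\langle u-q,D^r(\eta g)\rangle-\langle\tilde s,\eta g\rangle=0. \tag{15}$$

Every block has at least $8r$ points, so there are three kinds of stencils.

- On a stencil meeting $I_m$, we have $\eta\equiv1$, and (8) applies.
- On a stencil meeting $[n]\setminus I_{m+1}$, we have $\eta\equiv0$.
- Every other stencil lies in a block $B$ of level $m+1$. There $|u-q|\le2$, and the discrete Leibniz rule and (10) give $\lambda\|D^r(\eta g)\|_B\le C_r\mathcal E(B)$.

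Insert these facts, (13) and (14) into (15), and discard nonnegative terms. We obtain

$$S_m\le C_1(S_{m+1}-S_m)+C_1\tau S_{m+1}+10A^2\sum_{k\le m+1}h_k\mu_k^2 ,$$

where $C_1$ depends only on $r$, and in particular not on $\tau$, $\gamma$ or $C_0$.

Fix $\tau=1/(2C_1)$ and put $\vartheta=(C_1+\frac12)/(C_1+1)<1$. Then fix $\gamma>1$ with $\vartheta\gamma^{2r}<1$. By (9),

$$S_m\le\vartheta S_{m+1}+C(m+2)\gamma^{2r(m+1)}h\mu^2.$$

Iterating gives $S_0\le Ch\mu^2+\vartheta^MS_M$. Trivially, $S_M\le C\lambda h\max_V|g|$. By (11),

$$\max_{I_0}|g|\le C\mu+Ch^r\vartheta^M\max_V|g|. \tag{16}$$

**Step 7: the last term.** If $R<(2^r+1)\lambda$, then $h_*\le C(\lambda/R)^{1/r}$. Hence $M\ge c(R/\mu)^{1/r}$, and (16) gives the claim.

Otherwise $h_*\le C$, so $M\ge ch$. Also $\lambda^2=\mu^2h^{2r}\ge C_0^2\sigma^2zh$. Apply (7) with $t=\lambda$ and take a union bound over $V$. This gives $\max_V|g|\le C\lambda$, except with probability $Che^{-zh}\le Ce^{-z}$. The last term of (16) is then at most $Ch^{2r}\vartheta^{ch}\mu\le C\mu$. ∎

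## 6. Proof of Theorem 1

Let $Q=H^{-r}\exp(c(R/\omega)^{1/r})$. If $Q\le1$, the term (2) already bounds the probability in question. So assume $Q>1$, and work on the event

$$\mathcal G=\{\max_W|\hat\theta-\theta^*|\le Q\omega\}.$$

On $\mathcal G$ we have $\max_W|g|\le2Q\omega$. If $R=\infty$, then $\mathcal G$ is the whole sample space. Below, "with high probability" means on $\mathcal G$ outside an event of probability at most $Ce^{-z}$.

Put $\bar h=(\lambda/\omega)^{1/r}$. Since $\omega\ge\lambda/H^r$ and $\omega\ge\nu(z)$,

$$\bar h\le H,\qquad \omega^2\bar h\ge\sigma^2z .$$

Let $\Gamma$ be a large constant, and put $h=\lfloor\bar h/\Gamma\rfloor$ and $h'=\lfloor h/(2C_0)\rfloor$. The constant $c$ of the theorem is chosen after $\Gamma$.

If $h'<8r$, then $\bar h\le C$, so $\lambda\le C\omega$ and $\sigma\sqrt z\le C\omega$. The theorem then follows from (7) with $t=\sigma\sqrt{2z}$.

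Assume $h'\ge8r$. For both $k=h$ and $k=h'$,

$$\Gamma\omega\le\lambda/k^r\le C\omega,\qquad \lambda/k^r\ge\sigma\sqrt{\Gamma z/k}. \tag{17}$$

For large $\Gamma$ and small $c$, the numerical hypotheses of Proposition 6 therefore hold at both scales. For windows inside $W$, its last term is at most $C\omega$ on $\mathcal G$.

Let $j\in[n]$ satisfy $|j-i|\le5h$ and, if there is a knot, $|j-x|\ge h-1$. The window of radius $C_0h'\le h/2$ about $j$, intersected with $[n]$, lies in $W$ and contains no knot. Proposition 6(i) gives, for each such $j$,

$$|g_j|\le C\omega\quad\text{with high probability.} \tag{18}$$

Taking $j=i$ proves the theorem unless there is a knot with $|i-x|\le h-2$. Assume there is one. Admissibility and $H\ge\Gamma h$ give $[x-6h,x+6h]\subseteq W$.

**The case $r\ge3$.** Apply Proposition 6(ii) at $x$ with scale $h$. Its window lies in $W$ when $\Gamma\ge C_0+1$.

**The case $r=1$.** Apply Theorem 2 to whichever of $[x-2h+1,x]$ and $[x+1,x+2h]$ contains $i$. On this interval $p$ is constant, so $\theta^*$ varies by at most $2\omega$. Also $d_J\ge d/2$, so (17) gives $\omega_1\le C\omega\le R$. By (B), we may take $t=\pm\omega_1$.

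**The case $r=2$.** We use piecewise linear test functions between knots of the fit, as in the analysis of convex regression [11].

Shift the indices so that $x+1$ becomes $0$. Write $\Delta g_j=g_{j-1}-2g_j+g_{j+1}$, and index $u$ by the centers of the stencils. Then $s=\lambda\Delta u$, and $u_j=\operatorname{sign}\Delta\hat\theta_j$ whenever $\Delta\hat\theta_j\ne0$.

The assumptions are preserved by reflecting the indices. They are also preserved by negating all vectors and replacing $\rho$ by $\rho(-\,\cdot)$. So we may assume

$$0\le i<h,\qquad \Delta p_0>0,\qquad \Delta p_j=0\quad(0<|j|\le4h).$$

Note that $d\le2(i+1)$.

Let $G=C\omega\ge\omega$ be the bound in (18), and put $T=(10\kappa+38)G$. For small $c$ we have $T\le R$. With high probability, the following three statements hold.

- **(E1)** $|g_j|\le G$ for $j\in\{\pm h,\pm2h,\pm4h\}$.
- **(E2)** $|\sum_{j\in I}\xi_j(0)|\le\lambda/(4h)$ for all intervals $I\subseteq[-4h,4h]$.
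- **(E3)** $|\sum_{j\in I}\xi_j(t)|\le6\omega|I|$ for $t\in\{T,-4G\}$ and all intervals $I$ with $[0,i]\subseteq I\subseteq[-2h,2h]$.

Here (E1) is (18), and (E2) follows from (6) and (17). For (E3), apply (5) to the sums running right from $0$ and left from $-1$, with $\alpha=2\omega$ and $\beta=2\omega(i+1)$, and use $\omega^2d\ge\sigma^2z$.

For large $\Gamma$, (17) also gives $16\kappa\omega h^2<\lambda$. The rest of the argument is deterministic.

*Claim 1. If $0\le k<4h$, $g_k<0$, and $g_{k-1}\ge g_k<g_{k+1}$, then $g$ is convex on $[k,4h]$. If $0<k<4h$, $g_k>0$, and $g_{k-1}\le g_k>g_{k+1}$, then $g$ is concave on $[k,4h]$. The mirror statements hold on $[-4h,0]$.*

In the first situation $\Delta\hat\theta_k\ge\Delta g_k>0$, so $u_k=1$. Suppose there is a first $t\in(k,4h)$ with $\Delta g_t<0$. Then $u_t=-1$, and $g$ is strictly increasing on $[k,t]$. Let $m$ be the last index in $[k,t]$ with $g_m\le0$. Summation by parts gives

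$$\sum_{j=k}^t(m-j)s_j=\lambda\big[(m-t)(u_{t+1}-u_t)-(m-k)(u_k-u_{k-1})+u_t-u_k\big]\le-2\lambda.$$

On the other hand, (4) gives $(m-j)s_j\ge(m-j)\psi(y_j-p_j)$. On $[k,t]$, the function $m-j$ is a signed sum of at most $4h$ indicators of intervals, and $\sum_j|m-j|\le16h^2$. By (E2) and (B), the displayed sum is at least $-\lambda-16\kappa\omega h^2>-2\lambda$. This is a contradiction.

The second statement is proved by reversing signs. There the condition $k>0$ ensures that $\Delta\hat\theta_k=\Delta g_k<0$.

*Claim 2. $g\ge-3G$ on $[-2h,2h]$.*

Suppose the minimum over this interval is less than $-3G$. By the mirror symmetry of Claim 1, we may assume that some minimizer is nonnegative. The rightmost minimizer $k$ then lies in $[0,2h)$, by (E1). By Claim 1, $g$ is convex on $[k,4h]$. Hence $g_k\ge g_{2h}-|g_{4h}-g_{2h}|\ge-3G$, a contradiction.

*Claim 3. $g_i\le2T+6G$.*

Suppose not. By (E1), if $g$ is concave on $[k,2h]$ for some $0\le k\le h$, then

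$$g_k\le g_h+|g_{2h}-g_h|\le3G. \tag{19}$$

First, $g\ge g_i$ on $[0,i]$. Otherwise $g_j<g_i$ for some $0\le j<i$, and the rightmost maximizer $k$ of $g$ on $[j,h]$ lies in $(j,h)$. Claim 1 and (19) then give $g_i\le g_k\le3G$, which is false.

By (19) and its mirror image, $g$ is concave on neither $[i,2h]$ nor $[-2h,0]$. Let $t_2$ be the first index in $(i,2h)$ with $\Delta g>0$, and let $t_1$ be the last such index in $(-2h,0)$. Then $u_{t_1}=u_{t_2}=1$, and $g$ is concave on $[t_1,0]$ and on $[i,t_2]$.

Let $\phi$ equal $1$ on $[0,i]$, vanish outside $(t_1,t_2)$, and be linear on $[t_1,0]$ and on $[i,t_2]$. Concavity and Claim 2 give $g\ge g_i\phi-3G$ on $[t_1,t_2]$. Since $\sum_j\Delta\phi_j=0$, and $\Delta\phi\le0$ except at $t_1$ and $t_2$,

$$\sum_j\phi_js_j=\lambda\sum_j(u_j-1)\Delta\phi_j\ge0 .$$

Put $\tilde\phi=\phi\mathbf 1\{\phi\ge1/2\}$ and $\Phi=\sum_j\phi_j$. Pairing the values $v$ and $1-v$ on each linear piece shows that $\sum_j\tilde\phi_j\ge\Phi/2$. We have $g>T$ where $\tilde\phi>0$, and $g>-4G$ throughout $[t_1,t_2]$. By (4),

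$$0\le\sum_j\tilde\phi_j\,\psi(y_j-p_j-T)+\sum_j(\phi_j-\tilde\phi_j)\,\psi(y_j-p_j+4G).$$

Both $\phi$ and $\tilde\phi$ are nonnegative combinations of indicators of intervals containing $[0,i]$. By (B) and (E3), the right side is at most

$$\Phi\big[-(T-G)/2+5\kappa G+18\omega\big]<0 .$$

This contradiction proves Claim 3.

Claims 2 and 3 give $|g_i|\le C\omega$, which completes the proof of Theorem 1. ∎

## 7. Proofs of Corollary 3 and Theorem 4

**Corollary 3.** For (a), take $H=\lfloor\ell_i/2\rfloor$ and $p=\theta^*|_W$. Only $x_{k-1}$ and $x_k$ can be knots of $p$. They cannot both be, because $2H-r<\ell_i$. Each of them, if it is a knot, is at distance at least $\ell_i$ from $x_0$ and $x_K$. So $p$ is admissible, with $d\ge d_i$, and Theorem 1 applies.

For (b), let $p$ be the Taylor polynomial of $f$ at $i/n$ of degree $\lceil\alpha\rceil-1$. Then $\max_W|\theta^*-p|=O((H/n)^\alpha)$. Take

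$$H\asymp(n^{2\alpha}z_0)^{1/(2\alpha+1)},\qquad \lambda=\sigma\sqrt{z_0}\,H^{r-1/2}.$$

Then $\lambda/H^r=\nu(z_0)=\sigma\sqrt{z_0/H}$. Use $z_0=1$ for the pointwise statement. Use $z_0=2\log n$ and a union bound for the uniform statement. ∎

**Theorem 4(a).** Write $\nu=\nu(z)$. The hypotheses give $1\le(\lambda/\nu)^{1/r}\le H$. Let $W'\subseteq W$ be the window of radius $\lceil(\lambda/\nu)^{1/r}\rceil$ about $i$, and put $\theta'=\theta^*+C_2\nu\mathbf 1_{W'}$.

The signal $\theta'$ is polynomial on $W'$. Apply Theorem 1 to it on this window, with $z$ replaced by a large constant multiple of $z$. For large $C_2$, the event $F=\{\hat\theta_i\ge\theta_i^*+\nu\}$ then has $\mathbb P_{\theta'}(F)\ge1/2$. Moreover,

$$\|\theta'-\theta^*\|_2^2\le C\nu^2(\lambda/\nu)^{1/r}=C\sigma^2z.$$

The Cauchy–Schwarz inequality, applied to the Gaussian likelihood ratio, gives

$$\tfrac14\le\mathbb P_{\theta^*}(F)\,e^{\|\theta'-\theta^*\|_2^2/\sigma^2}\le\mathbb P_{\theta^*}(F)\,e^{Cz}.$$

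Since $z\ge1$, this proves (a). ∎

**Theorem 4(b), upper bound.** The bound of Corollary 3(a) at level $z$ is at most $z$ times its value at level $1$. Integrating the tail gives

$$\mathbb E(\hat\theta_i-\theta_i^*)^2\le C\big(\lambda^2/\ell^{2r}+\nu(1)^2+\mathbf 1_{\{r\le2\}}\sigma^2/d_i\big).$$

There are at most $n/\ell$ knots, so $\sum_i1/d_i\le C(n/\ell)\log\ell$. Summing over $i$ gives the upper bound.

**Theorem 4(b), lower bound.** It suffices to obtain each of the three terms separately. Let $e=\hat\theta-\theta^*=\epsilon-s$. Choose $\theta^*\in\Theta$ with $(D^r\theta^*)_{k\ell}=(-1)^kN$ for $1\le k<K$. Since $|e_j|\le|\epsilon_j|+2^r\lambda$, the event

$$\Omega_N=\{u_{k\ell}=(-1)^k\text{ for }1\le k<K\}$$

has probability tending to $1$ as $N\to\infty$.

*First term.* Let $\bar u=\mathbb Eu$. For large $N$ we have $(-1)^k\bar u_{k\ell}\ge1/2$ for $1\le k<K$, while $\bar u_{k\ell}=0$ for $k\ge K$. Taking an $r$th difference with step $\ell$ gives, for $1\le k<K$,

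$$\frac12\le\Big|\sum_{l=0}^r(-1)^l\binom rl\bar u_{(k+l)\ell}\Big|=\Big|\sum_{0\le j_1,\dots,j_r<\ell}(D^r\bar u)_{k\ell+j_1+\dots+j_r}\Big|\le\ell^{r-1}\sum_{j=k\ell}^{(k+r)\ell-1}|(D^r\bar u)_j|.$$

Square, apply Cauchy–Schwarz, and sum over $k$. This yields

$$(K-1)/4\le r^2\ell^{2r-1}\|D^r\bar u\|_{\ell^2(\mathbb Z)}^2.$$

By (3), $\|\mathbb Ee\|_2=\lambda\|D^r\bar u\|_{\ell^2(\mathbb Z)}$. Hence $\mathbb E\|e\|_2^2\ge cn\lambda^2/\ell^{2r}$.

*Second term.* If $\nu(1)<\lambda/\ell^r$, the first term dominates. Otherwise apply part (a) at every $i$, with $\theta^*=0$, $H=\ell$ and $z=1$. This gives $\mathbb E\|e\|_2^2\ge cn\nu(1)^2$.

*Third term.* Let $r\le2$, and return to the alternating signal. For a knot $x=k\ell$ and $1\le m\le\ell/2$, define

$$\phi_m(j)=\begin{cases}(-1)^{k+1}\mathbf 1\{x<j\le x+m\},&r=1,\\ (-1)^k\,(1-|j-x-1|/m)_+,&r=2.\end{cases}$$

By (3),

$$\langle\phi_m,s\rangle=\begin{cases}(-1)^k\lambda\,(u_{x+m}-u_x),&r=1,\\ (-1)^k\lambda\,(u_{x-m}-2u_x+u_{x+m})/m,&r=2.\end{cases}$$

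On $\Omega_N$ this is nonpositive. Therefore

$$\sum_{|j-x-1|<m}|e_j|\ge\langle\phi_m,e\rangle_+\ge\langle\phi_m,\epsilon\rangle_+ .$$

Hardy's inequality, $\sum_m(m^{-1}\sum_{l\le m}a_l)^2\le4\sum_la_l^2$, now gives on $\Omega_N$

$$8\sum_{|j-x-1|<\ell/2}e_j^2\ge\sum_{m\le\ell/2}m^{-2}\langle\phi_m,\epsilon\rangle_+^2 .$$

We have $\mathbb E\langle\phi_m,\epsilon\rangle_+^2=\sigma^2\|\phi_m\|_2^2/2\ge\sigma^2m/4$, and the neighborhoods of different knots are disjoint. Sum over the knots, take expectations, and let $N\to\infty$. This gives

$$\sup_{\theta^*\in\Theta}\mathbb E\|e\|_2^2\ge c\,\sigma^2K\log\ell ,$$

which is the third term. ∎
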